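\documentclass{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\hy}{\hat{y}}
\newcommand{\rr}{\hat{\theta}^{R}}
\newcommand{\pr}{\hat{\theta}^{P}}
\newcommand{\bt}{\bar{\theta}}

\title{Truthful Linear Regression from the Normal Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cummings, Ioannidis and Ligett showed that an analyst can fit a linear model to
unverifiable reports from privacy-conscious individuals, with vanishing error and
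vanishing total payment. We give a short proof of their main theorem, for their
mechanism and parameters and with all of their rates. It uses the normal equations
of ridge regression and the scalar inequalities of Hoeffding and Markov. The privacy
claim needs care: it holds with high probability, as their theorem words it, but
fails in the worst case. One projection step makes it hold in the worst case, and the
same proof covers both versions of the mechanism.
\end{abstract}

\section{Introduction}

An analyst who runs a regression on survey answers depends on people who may prefer
not to give them. If the answers cannot be checked, he has to limit what his output
reveals, pay for the remaining loss of privacy, and arrange the payments so that
lying gains almost nothing.

Cummings, Ioannidis and Ligett \cite{CIL15}, henceforth CIL, achieve all three by
combining noisy ridge regression with peer prediction. Their analysis treats
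sensitivity, bias, variance and misreporting separately. It relies on a matrix
concentration theorem, a perturbation lemma for strongly convex minimization, a
hybrid argument over the misreporting players, and closed forms for bias and
covariance.

In this paper we replace these steps by one identity: the normal equations, centered
at an arbitrary vector $u$. Taking $u$ to be the estimate from a neighboring database
gives privacy. Taking $u$ to be the true parameter bounds the effects of bias,
sampling noise and misreports together. Matrix concentration is not needed, because
the regularizer is already larger than the sampling error of the Gram matrix.

\subsection{Our Results}

We prove the main result of CIL (their Theorem~1 and its formal version, their
Corollary~1). The mechanism is private (Theorem~\ref{thm.priv}), approximately
truthful (Theorem~\ref{thm.equil}) and accurate (Theorem~\ref{thm.acc}), and it
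compensates most players from a vanishing budget (Theorem~\ref{thm.pay}).
Corollary~\ref{cor.formal} collects the rates. No result of CIL is used in the proof.

Two points go beyond simplification. First, CIL state squared error $O(n^{-\delta})$,
but their proof ends at $O(n^{-\delta/2})$. We obtain the stated rate. Second, their
sensitivity lemma treats the ridge estimate as if it obeyed the norm bound assumed
for the true parameter, which it need not. Their mechanism attains the stated privacy
level at the realized database with high probability, but its worst-case level is
larger by a factor $\Theta(n^{\delta/4})$ (Proposition~\ref{prop.worst}). Projecting
the estimate onto a ball before adding noise gives exactly the worst-case guarantee
they claim. We analyze the mechanism with and without this step simultaneously.

\subsection{Related Work}

The model, mechanism and parameters below are due to CIL, as are the use of threshold
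strategies and the completion of the square in the truthfulness proof. They build on
Ghosh, Ligett, Roth and Schoenebeck \cite{GLRS14}, who made peer prediction
\cite{MRZ05} private for binary data. Pricing privacy through differential privacy
\cite{DMNS06} goes back to \cite{GR11}, and the quadratic cost bound to
\cite{CCKMV13}. The noise comes from output perturbation \cite{CMS11}. Our passage
from private estimates to private payments is the billboard argument of
\cite{HHRRW14}.

Qiu, Liu and Wang \cite{QLW22} and Zhu et al.\ \cite{ZMD24} prove guarantees of the
same five-part form for generalized linear models and for sparse regression. They use
other estimators and relaxed notions of privacy, so their results do not contain the
theorem considered here. Zhu et al.\ also project onto a ball, but after adding noise.

The individual facts we use about ridge regression are known. The bound on the norm
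of the estimate, and its role in sensitivity, appear in \cite{LNRWW17,ABNZ24}. Wang
\cite{Wan17} studies privacy at a fixed database and relates it to residuals and
conditioning. Comparing the regularizer with the sampling error of the Gram matrix is
familiar from random-design analyses such as \cite{HKZ12}. Our contribution is the
short derivation of the whole theorem, together with the correction of its privacy
claim.

\section{Model and Preliminaries}

All statements are for sufficiently large $n$. Implied constants may depend on the
fixed quantities $d,B,M,\mu,p,\delta$ introduced below, and on nothing else. We write
$\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix.

\subsection{A Regression Setting}

Player $i\in[n]$ has features $x_i\in\R^d$ and a response $y_i=x_i^\top\theta+z_i$.
The parameter $\theta$ has a known prior supported on $\|\theta\|\le B$.\footnote{CIL
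write $\|\theta\|^2\le B$ and calculate with $\|\theta\|\le B$. The former implies the
latter once $B$ is enlarged to be at least $1$.} The $z_i$ are i.i.d.\ from a known
distribution with mean zero and $|z_i|\le M$. The $x_i$ are i.i.d.\ with
$\|x_i\|\le1$ and $\Sigma:=\E[x_ix_i^\top]\succeq\mu I$ for some $\mu>0$. This
includes the uniform distribution on the unit ball, which CIL use. The parameter,
features and noise terms are mutually independent.

The analyst observes $x_i$ and receives a report $\hy_i$ in place of $y_i$. True
responses lie in $[-R,R]$, where $R=B+M$. We restrict reports to this interval, as the
sensitivity calculation of CIL also does. A \emph{database} is any list of $n$ records
$(x_i,\hy_i)$ with $\|x_i\|\le1$ and $|\hy_i|\le R$.

\subsection{Ridge Regression}

For a set $S$ of players, the ridge estimate $\rr_S$ minimizes
$\sum_{j\in S}(\hy_j-x_j^\top u)^2+\gamma\|u\|^2$ over $u\in\R^d$. With
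$A_S=\gamma I+\sum_{j\in S}x_jx_j^\top$, it solves
$A_S\rr_S=\sum_{j\in S}x_j\hy_j$. Subtracting $A_Su$ gives our main identity:
\begin{equation}\label{eq.normal}
A_S(\rr_S-u)=\sum_{j\in S}x_j(\hy_j-x_j^\top u)-\gamma u
\qquad\text{for every }u\in\R^d.
\end{equation}
Comparing the objective at $\rr_S$ and at $0$ gives $\gamma\|\rr_S\|^2\le nR^2$, so on
every database
\begin{equation}\label{eq.norm}
\|\rr_S\|\le R\sqrt{n/\gamma}.
\end{equation}

\subsection{Differential Privacy}

A mechanism publishes an estimate $\hat\theta$ and privately pays $\pi_i$ to each
player $i$.

\begin{definition}[Joint Differential Privacy \cite{KPRU14}]
A mechanism is \emph{$\eps$-jointly differentially private at a database $D$} if, for
every $i$ and every $D'$ differing from $D$ only in record $i$, the probabilities of
any event concerning $(\hat\theta,\pi_{-i})$ under $D$ and $D'$ are within a factor
$e^\eps$ of each other. It is \emph{$\eps$-jointly differentially private} if this
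holds at every $D$.
\end{definition}

\subsection{Player Utilities}

Player $i$ has a random cost coefficient $c_i\ge0$, and her \emph{type} is
$(x_i,y_i,c_i)$. At privacy level $\eps$ her utility is $\pi_i-f_i(c_i,\eps)$. The
three assumptions are those of CIL.

\begin{assumption}\label{a.costs}
$0\le f_i(c_i,\eps)\le c_i\eps^2$.
\end{assumption}

\begin{assumption}\label{a.indep}
Given $(x_i,y_i)$, the coefficient $c_i$ is independent of the other players' types.
\end{assumption}

\begin{assumption}\label{a.tail}
There is a constant $p>1$ such that $\Pr[c_j>\tau\mid x_i,y_i]\le\tau^{-p}$ for all
$j\ne i$, all $(x_i,y_i)$ and all $\tau>0$.
\end{assumption}

\subsection{Mechanism Properties}

Under the \emph{threshold strategy} $\sigma_\tau$, a player with $c_i\le\tau$ reports
$y_i$, and any other player reports an arbitrary function of her type. Following CIL,
we call $\sigma_\tau$ an \emph{$\eta$-approximate Bayes Nash equilibrium} if, when the
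others follow it, no player with $c_i\le\tau$ can gain more than $\eta$ in expected
utility, given her type, by misreporting. We allow a misreport to save her entire
privacy cost.

An estimate is \emph{$\eta$-accurate} if $\E\|\hat\theta-\theta\|^2\le\eta$ with
$\theta$ held fixed. The mechanism is \emph{individually rational} for a player if her
expected payment covers her privacy cost. Its \emph{budget} is $\sum_i\pi_i$.

\section{Truthful Regression with Privacy Constraints}

\subsection{Private Regression Mechanism}

Fix $\delta\in\bigl(0,\frac{p}{2+2p}\bigr)$, so that $\delta<1/2$. We use the
parameters of CIL throughout:
\[
\gamma=n^{1-\delta/2},\qquad \eps=n^{-1+\delta},\qquad b=n^{-3/2},\qquad
a=(6B+2M)(1+B)^2n^{-3/2}+n^{-3/2+\delta}.
\]
Payments use the rescaled Brier score \cite{Bri50}
\[
B_{a,b}(P,Q)=a-b(P-2PQ+Q^2)=a-b(P-P^2)-b(Q-P)^2 .
\]
Let $\Delta=(4B+2M)/\gamma$, and let $\Pi$ be the Euclidean projection onto the ball
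of radius $B$. We fix a version of the posterior mean $\E[\theta\mid x_i,\hy_i]$ that
lies in this ball for every report.

\begin{algorithm}[h]
\caption{Private Regression Mechanism, plain or projected}\label{alg}
\begin{algorithmic}
\STATE Collect the records $(x_i,\hy_i)$ and split the players at random into halves
$S_0,S_1$.
\FOR{$S\in\{[n],S_0,S_1\}$}
\STATE Set $\bt_S=\rr_S$ (\emph{plain} version) or $\bt_S=\Pi(\rr_S)$
(\emph{projected} version).
\STATE Set $\pr_S=\bt_S+v_S$, where $v_S$ is fresh noise with density proportional to
$\exp(-\eps\|v\|/\Delta)$.
\ENDFOR
\STATE Publish $\pr=\pr_{[n]}$.
\STATE Pay player $i$ the amount
$\pi_i=B_{a,b}\bigl(x_i^\top\pr_{S(i)},\,x_i^\top\E[\theta\mid x_i,\hy_i]\bigr)$,
where $S(i)$ is the half not containing $i$.
\end{algorithmic}
\end{algorithm}

The plain version is Algorithm~2 of CIL. The split is independent of the players'
types, so we regard it as fixed. All we need from it is $|S_0|,|S_1|\ge n/3$.

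\begin{theorem}[Main result (Informal)]\label{thm.informal}
Under Assumptions \ref{a.costs}--\ref{a.tail}, with probability $1-o(1)$,
Algorithm~\ref{alg} has privacy level $o(1/\sqrt n)$, squared error $o(1)$ and budget
$o(1)$. For all but an $o(1)$ fraction of the players, participation is individually
rational and truthful reporting is an $o(1/n)$-approximate Bayes Nash equilibrium.
\end{theorem}

\section{Analysis of Algorithm \ref{alg}}\label{sec.analysis}

Unless a version is named, each statement applies to both. Complete proofs are in
Appendix~\ref{app.proofs}.

For $S\in\{[n],S_0,S_1\}$, let $\cE_S$ be the event that
\[
\Bigl\|\sum_{j\in S}(x_jx_j^\top-\Sigma)\Bigr\|\le\gamma
\qquad\text{and}\qquad
\Bigl\|\sum_{j\in S}x_jz_j\Bigr\|\le\gamma .
\]
Let $\cE$ be the intersection of these three events. It does not involve $\theta$, the
costs or the reports.

\begin{lemma}[Estimation error]\label{lem.error}
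The event $\cE_S$ fails with probability $e^{-\Omega(n^{1-\delta})}$. On $\cE_S$ we
have $A_S\succeq(\mu n/3)I$, and whenever at most $k$ players of $S$ misreport,
\[
\|\bt_S-\theta\|=O(n^{-\delta/2}+k/n).
\]
\end{lemma}
\paragraph{Proof idea} Put $u=\theta$ in \eqref{eq.normal}.

\begin{theorem}[Privacy]\label{thm.priv}
The projected version is $2\eps$-jointly differentially private. On $\cE$, the plain
version is $2\eps$-jointly differentially private at the reported database, whatever
the reports are.
\end{theorem}
\paragraph{Proof idea} In \eqref{eq.normal}, let $u$ be the estimate from a
neighboring database. Only the changed record survives on the right.

\medskip
We accordingly evaluate privacy costs at level $2\eps$, so player $i$'s cost lies in
$[0,4c_i\eps^2]$. This range also covers the cost $f_i(c_i,\eps)$ that CIL charge.

\begin{theorem}[Truthfulness]\label{thm.equil}
If the others follow $\sigma_\tau$, a misreport raises a player's expected payment by
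at most $\eta_0=O\bigl(b(n^{-\delta/2}+\tau^{-p})^2\bigr)$. Hence $\sigma_\tau$ is an
$(\eta_0+4\tau\eps^2)$-approximate Bayes Nash equilibrium.
\end{theorem}
\paragraph{Proof idea} The gain is at most $b$ times the squared bias of the other
half's estimate, which Lemma~\ref{lem.error} controls.

\begin{theorem}[Accuracy]\label{thm.acc}
On $\cE$, if at most $k$ players misreport, then
$\E\|\pr-\theta\|^2=O(n^{-\delta}+(k/n)^2)$. The expectation is over the noise
$v_{[n]}$ alone.
\end{theorem}
\paragraph{Proof idea} Add the variance of the noise to the squared error from
Lemma~\ref{lem.error}.

\medskip
Let $\cV$ be the event that $\|v_{S_0}\|\le1$ and $\|v_{S_1}\|\le1$.

\begin{theorem}[Individual Rationality and Budget]\label{thm.pay}
Uniformly over databases and players, $\pi_i=(1+o(1))n^{-3/2+\delta}$, both in
expectation over the noise and pointwise on $\cV$. In both senses the budget is
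$(1+o(1))n^{-1/2+\delta}$, and the payment covers the privacy cost of every player
with $c_i\le n^{1/2-\delta}/8$.
\end{theorem}
\paragraph{Proof idea} By \eqref{eq.norm}, the constant $a$ dominates the rest of the
payment.

\subsection{Formal Statement of Main Result}

\begin{corollary}[Main result (Formal)]\label{cor.formal}
Suppose Assumptions \ref{a.costs}--\ref{a.tail} hold and the players follow
$\sigma_\tau$ with $\tau=n^{1/2-\delta}/8$. Let $\beta=n^{-p/2+\delta(1+p)}$. For
either version of Algorithm~\ref{alg}, with probability at least $1-\beta$:
\begin{enumerate}
\item the mechanism is $2n^{-1+\delta}$-jointly differentially private at the reported
database (and the projected version is so at every database);
\item a $1-O(n^{-\delta})$ fraction of the players report truthfully, and
$\sigma_\tau$ is an $O(n^{-3/2+\delta})$-approximate Bayes Nash equilibrium;
\item $\pr$ is $O(n^{-\delta})$-accurate;
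\item participation is individually rational for a $1-O(n^{-\delta})$ fraction of the
players;
\item the budget is $O(n^{-1/2+\delta})$.
\end{enumerate}
\end{corollary}

These are the five rates of CIL, whose failure probability is $\beta+d^{-\Theta(n)}$.
Since $\delta<1/2$ and $\beta=o(1)$, Theorem~\ref{thm.informal} follows.

\paragraph{Remark} The tolerance that CIL state in item~2 has the same order as a
player's whole payment, so by itself it does not single out the truthful report.
Theorem~\ref{thm.equil} says more. At this threshold a lie raises the expected payment
by only $O(n^{-3/2-\delta})$, which matches the finer bound in Theorem~3 of CIL.

\appendix

\section{Technical Preliminaries}

\paragraph{Hoeffding's inequality \cite{Hoe63}.} A sum of at most $n$ independent
mean-zero variables with values in $[-L,L]$ exceeds $t$ in absolute value with
probability at most $2\exp(-t^2/(2nL^2))$.

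\paragraph{The noise.} Put $s=\Delta/\eps=(4B+2M)n^{-\delta/2}$. Each noise vector $v$
is symmetric, and $\|v\|$ has density proportional to $r^{d-1}e^{-r/s}$. Integration
gives $\E\|v\|^2=d(d+1)s^2$ and $\E e^{\|v\|/(2s)}=2^d$. With Markov's inequality,
\begin{equation}\label{eq.noise}
\E v=0,\qquad \E\|v\|^2=O(n^{-\delta}),\qquad \Pr[\|v\|>1]\le e^{-\Omega(n^{\delta/2})}.
\end{equation}

\paragraph{The projection.} The map $\Pi$ is $1$-Lipschitz and fixes $0$ and $\theta$.
So in both versions, by \eqref{eq.norm},
\begin{equation}\label{eq.proj}
\|\bt_S\|\le Rn^{\delta/4},\qquad \|\bt_S-\theta\|\le\|\rr_S-\theta\|.
\end{equation}

\section{Proofs from Section \ref{sec.analysis}}\label{app.proofs}

\subsection{Proof of Lemma \ref{lem.error} (Estimation error)}

Each of the $d^2+d$ entries of the two sums defining $\cE_S$ is a sum of independent
mean-zero variables bounded by $\max\{2,M\}$. By Hoeffding's inequality and a union
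bound, all entries are at most $\gamma/d$ in absolute value, except with probability
$e^{-\Omega(\gamma^2/n)}=e^{-\Omega(n^{1-\delta})}$. In that case $\cE_S$ holds, since
the spectral norm is at most the Frobenius norm.

On $\cE_S$ the regularizer absorbs the sampling error:
\[
A_S=|S|\,\Sigma+\Bigl(\gamma I+\sum_{j\in S}(x_jx_j^\top-\Sigma)\Bigr)
\succeq|S|\,\Sigma\succeq\frac{\mu n}{3}I .
\]
Taking $u=\theta$ in \eqref{eq.normal} gives
\[
A_S(\rr_S-\theta)=\sum_{j\in S}x_jz_j+\sum_{j\in S}x_j(\hy_j-y_j)-\gamma\theta .
\]
The three terms have norms at most $\gamma$, $2Rk$ and $\gamma B$. By \eqref{eq.proj},
\[
\|\bt_S-\theta\|\le\frac{3\,(\gamma+2Rk+\gamma B)}{\mu n}=O(n^{-\delta/2}+k/n).
\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm.priv} (Privacy)}

Let $D,D'$ differ in record $i\in S$, and let $w,w'$ be their ridge estimates on $S$.
Write \eqref{eq.normal} with $u=w'$ for both databases and subtract. The left side
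vanishes for $D'$, so, with $A_S$ computed from $D$,
\[
A_S(w-w')=x_i(\hy_i-x_i^\top w')-x_i'(\hy_i'-x_i'^\top w').
\]
Therefore
\begin{equation}\label{eq.sens}
\|w-w'\|\le\frac{2(R+\|w'\|)}{\lambda_{\min}(A_S)} .
\end{equation}
We claim that $\bt_S$ changes by at most $\Delta$.

\emph{Plain version, on $\cE$.} By Lemma~\ref{lem.error} and \eqref{eq.norm}, the
right side of \eqref{eq.sens} is $O(n^{-1+\delta/4})$. This is less than
$\Delta=(4B+2M)n^{-1+\delta/2}$ for large $n$.

\emph{Projected version, any $D$.} By symmetry assume $\|w'\|\le\|w\|$, and put
$\rho=\max\{1,\|w'\|/B\}$. Dividing $w$ and $w'$ by $\rho$ does not change their
projections, because either $\rho=1$ or both quotients have norm at least $B$. Using
\eqref{eq.sens} and $A_S\succeq\gamma I$,
\[
\|\Pi(w)-\Pi(w')\|\le\frac{\|w-w'\|}{\rho}
\le\frac{2(R+\|w'\|)}{\gamma\rho}\le\frac{2(R+B)}{\gamma}=\Delta .
\]

By the triangle inequality, shifting the noise density by at most $\Delta$ changes it
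pointwise by a factor of at most $e^\eps$. Player $i$ belongs to two of the three
sets, so the joint density of $(\pr_{[n]},\pr_{S_0},\pr_{S_1})$ changes by a factor of
at most $e^{2\eps}$. Finally, $(\pr,\pi_{-i})$ is a function of this triple and of the
other players' records, which are the same in $D$ and $D'$. \qed

\subsection{Proof of Theorem \ref{thm.equil} (Truthfulness)}

Fix player $i$'s type and let $S=S(i)$. Her report does not affect $\pr_S$. By
Assumption~\ref{a.indep}, the mean of $x_i^\top\pr_S$ given her type is
$P=x_i^\top\E[\pr_S\mid x_i,y_i]$, which equals $x_i^\top\E[\bt_S\mid x_i,y_i]$
because the noise is centered. The score is affine in its first argument, so her
expected payment for reporting $\hy_i$ is
\[
a-b(P-P^2)-b\bigl(x_i^\top\E[\theta\mid x_i,\hy_i]-P\bigr)^2 .
\]
A misreport can at best remove the last term. Its gain over reporting $y_i$ is thus at
most
\[
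b\bigl(x_i^\top\E[\theta-\bt_S\mid x_i,y_i]\bigr)^2
\le b\,\bigl(\E\bigl[\|\bt_S-\theta\|\bigm|x_i,y_i\bigr]\bigr)^2 .
\]
Given $(x_i,y_i)$, the expected number of misreports in $S$ is at most $n\tau^{-p}$ by
Assumption~\ref{a.tail}. The event $\cE_S$ is independent of $(x_i,y_i)$ because
$i\notin S$. Using Lemma~\ref{lem.error} on $\cE_S$ and \eqref{eq.proj} off it,
\[
\E\bigl[\|\bt_S-\theta\|\bigm|x_i,y_i\bigr]
\le O(n^{-\delta/2}+\tau^{-p})+(Rn^{\delta/4}+B)\,e^{-\Omega(n^{1-\delta})}
=O(n^{-\delta/2}+\tau^{-p}).
\]
This gives $\eta_0$. If $c_i\le\tau$, a misreport also saves at most $4\tau\eps^2$ in
privacy cost. \qed

\subsection{Proof of Theorem \ref{thm.acc} (Accuracy)}

The noise is centered, so
$\E\|\pr-\theta\|^2=\|\bt_{[n]}-\theta\|^2+\E\|v_{[n]}\|^2$. Apply
Lemma~\ref{lem.error} and \eqref{eq.noise}. \qed

\subsection{Proof of Theorem \ref{thm.pay} (Individual Rationality and Budget)}

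By \eqref{eq.proj}, the arguments of the score satisfy
$|P|\le Rn^{\delta/4}+\|v_{S(i)}\|$ and $|Q|\le B$. Hence
\[
|\pi_i-a|=O\bigl(b\,(n^{\delta/4}+\|v_{S(i)}\|)\bigr).
\]
This is $o(n^{-3/2+\delta})$ on $\cV$, and also in expectation by \eqref{eq.noise}.
Since $a=(1+o(1))n^{-3/2+\delta}$, the claims about payments and budget follow. A
player with $c_i\le n^{1/2-\delta}/8$ has privacy cost at most
$4c_i\eps^2\le\frac12n^{-3/2+\delta}$, which her payment covers. \qed

\subsection{Proof of Corollary \ref{cor.formal} (Main result)}

Let $K$ be the number of players with $c_i>\tau$. Averaging Assumption~\ref{a.tail}
gives $\E K\le n\tau^{-p}=8^p\beta n^{1-\delta}$. By Markov's inequality,
$K\le2\cdot8^pn^{1-\delta}$ except with probability $\beta/2$. By
Lemma~\ref{lem.error} and \eqref{eq.noise}, the event $\cE\cap\cV$ fails with
probability smaller than any power of $n$, hence at most $\beta/2$.

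Suppose the bound on $K$ and $\cE\cap\cV$ both hold. Neither involves $v_{[n]}$.
Item~1 is Theorem~\ref{thm.priv}. Item~2 follows from the bound on $K$ and
Theorem~\ref{thm.equil}, as $\eta_0=O(n^{-3/2-\delta})$ and
$4\tau\eps^2=\frac12n^{-3/2+\delta}$. Item~3 is Theorem~\ref{thm.acc} with $k=K$.
Items~4 and~5 follow from the bound on $K$ and Theorem~\ref{thm.pay}. \qed

\section{Worst-Case Privacy without Projection}

This appendix is not used in the proof above. It shows that, for the plain version,
item~1 of Corollary~\ref{cor.formal} cannot be extended to every database.

\begin{proposition}\label{prop.worst}
The least $\eps'$ for which the plain version is $\eps'$-jointly differentially
private is $\Theta(\eps n^{\delta/4})=\Theta(n^{-1+5\delta/4})$.
\end{proposition}

\begin{proof}
By \eqref{eq.sens}, \eqref{eq.norm} and $A_S\succeq\gamma I$, one record moves $\rr_S$
by $O(n^{\delta/4}\Delta)$. The density argument in the proof of
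Theorem~\ref{thm.priv} then gives the upper bound.

For the lower bound, take a unit vector $e$ and
$t=\sqrt{\gamma/(n-1)}=\Theta(n^{-\delta/4})$. Give $n-1$ players the record $(te,R)$.
Give the last player $(0,0)$ in $D$ and $(e,0)$ in $D'$. The ridge estimates on $[n]$
are
\[
w=\frac{R}{2t}\,e,\qquad w'=\frac{\gamma R}{t(2\gamma+1)}\,e,
\qquad\text{so}\qquad
\|w-w'\|=\frac{R}{2t(2\gamma+1)}=\Theta(n^{\delta/4}\Delta).
\]
The densities of $\pr$ under $D$ and $D'$ are continuous, and their log-ratio at $w$
is $\eps\|w-w'\|/\Delta=\Theta(\eps n^{\delta/4})$. Small balls around $w$ give the
lower bound.
\end{proof}

\paragraph{Remark} Theorem~\ref{thm.informal} does hold for the plain version with
worst-case privacy, even if costs are charged at level $\eps'$. Choose
$\delta\le1/4$, so that $\eps'=o(1/\sqrt n)$, and take
$\tau=n^{-3/2+\delta}/(2\eps'^2)=\Theta(n^{1/2-3\delta/2})$. Players with $c_i\le\tau$
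again have cost at most $\frac12n^{-3/2+\delta}$. By Markov's inequality,
$K\le n\tau^{-p/2}=o(n)$ except with probability $\tau^{-p/2}=o(1)$. The bound
$\eta_0$, Theorem~\ref{thm.acc} and the payment estimate of Theorem~\ref{thm.pay} give
the remaining claims.

\end{document}
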